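# Optimal global Schauder estimates and global $W^{2,p}$ estimates for the $k$-Hessian equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for $\sigma_k(D^2u)=f>0$, $2\le k\le n$. For $C^{2,\alpha}$ domains, $C^{2,\alpha}$ boundary values and $C^\alpha$ densities, we prove that an admissible $C^{2,\alpha}(\overline\Omega)$ solution exists if and only if there is a strict subsolution and the weak solution has nondegenerate tangential Hessian on the boundary. Under the same two conditions, $C^2$ boundary data and a continuous density give $u\in W^{2,p}(\Omega)$ for all $p<\infty$. Both conditions hold automatically for zero boundary values on strictly $(k-1)$-convex domains. For $k<n$, these conclusions were previously known for strictly $(k-1)$-convex $C^3$ domains and $C^3$ boundary values.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain, $2\le k\le n$, and $0<f\in C(\overline\Omega)$. We consider
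$$\sigma_k(D^2u)=f\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{1.1}$$
Let $\Gamma_j$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_j>0$. A $C^2$ function is *admissible* if its Hessian lies in $\Gamma_k$.

A *solution* is a viscosity solution $u\in C(\overline\Omega)$. That is, a test function touching $u$ from above has Hessian in $\Gamma_k$ with $\sigma_k\ge f$, and an admissible one touching from below has $\sigma_k\le f$. This agrees with the Hessian-measure formulation, and the comparison principle holds [TW1, TW2].

We write $\nu$ for the inner unit normal and $\mathrm{II}$ for the second fundamental form, positive on spheres. The domain is *strictly $(k-1)$-convex* if $\mathrm{II}\in\Gamma_{k-1}$ everywhere.

### Known results

For smooth data, (1.1) was solved by Caffarelli, Nirenberg and Spruck [CNS] on strictly $(k-1)$-convex domains, and by Guan [Gu] in the presence of a strict subsolution. For rough densities, the best results we know are these.

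* **$2\le k<n$, $C^3$ data.** Suppose $\Omega$ is strictly $(k-1)$-convex and $\partial\Omega,\varphi\in C^3$. Lyu proved that $u\in W^{2,p}(\Omega)$ for all $p<\infty$, and that $u\in C^{2,\alpha}(\overline\Omega)$ if $f\in C^\alpha$. The case $k=2$ is [L1], and $3\le k<n$ is [L2].
* **$2\le k<n$, rougher data.** On strictly $(k-1)$-convex domains, $C^{1,1}$ data give $u\in W^{2,1}(\Omega)$ [L4]. For $k=2$, $C^{2,\alpha}$ data give global $W^{2,1+\varepsilon}$ and $C^{1,\varepsilon}$ estimates for some $\varepsilon>0$ [L3].
* **$k=n$.** Trudinger and Wang [TW3] proved the global $C^{2,\alpha}$ estimate for $C^3$ data. Under a quadratic separation condition, Savin proved it for $C^{2,\alpha}$ data [S1], and proved global $W^{2,p}$ estimates for $C^{1,1}$ data [S2]. His proofs use convexity and affine invariance, which are not available when $k<n$.

### New results

We use two conditions. The first is:

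**(S)** There is an admissible $\underline u\in C^2(\overline\Omega)$ with $\sigma_k(D^2\underline u)>f$ on $\overline\Omega$ and $\underline u=\varphi$ on $\partial\Omega$.

Under (S), Perron's method gives a unique solution $u$. It is subharmonic, so $0\le u-\underline u\le C\operatorname{dist}(\cdot,\partial\Omega)$. For $z\in\partial\Omega$ we can therefore define
$$\partial_\nu u(z)=\liminf_{t\downarrow0}\frac{u(z+t\nu)-u(z)}t,\qquad B_u(z)=\nabla^2_{\partial\Omega}\varphi(z)-\partial_\nu u(z)\,\mathrm{II}(z).$$
If $u\in C^2(\overline\Omega)$, then $B_u$ is the restriction of $D^2u$ to the tangent space. The second condition is:

**(N)** There is $\theta>0$ with $B_u(z)-\theta I\in\Gamma_{k-1}$ for all $z\in\partial\Omega$.

We always take $\theta$ so small that also
$$D^2\underline u-\theta I\in\Gamma_k,\qquad \sigma_k(D^2\underline u-\theta I)\ge f\quad\text{on }\overline\Omega. \tag{1.2}$$

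**Theorem 1.** *Let $\partial\Omega,\varphi\in C^2$ and $0<f\in C(\overline\Omega)$. If* (S) *and* (N) *hold, then $u\in W^{2,p}(\Omega)$ for every $p<\infty$. The norm is bounded in terms of $n,k,p,\theta,\Omega,\underline u,\min f$ and the modulus of continuity of $f$.*

**Theorem 2.** *Let $0<\alpha<1$, $\partial\Omega,\varphi\in C^{2,\alpha}$ and $0<f\in C^\alpha(\overline\Omega)$. Then* (1.1) *has an admissible solution $u\in C^{2,\alpha}(\overline\Omega)$ if and only if* (S) *and* (N) *hold. In that case $\underline u$ can be chosen in $C^{2,\alpha}(\overline\Omega)$, and*
$$\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C\big(n,k,\alpha,\theta,\Omega,\|\underline u\|_{C^{2,\alpha}},\|\log f\|_{C^\alpha}\big).$$

The following corollaries have hypotheses on the data only.

**Corollary 3.** *Let $\Omega$ be a strictly $(k-1)$-convex $C^2$ domain and $0<f\in C(\overline\Omega)$. There is $c=c(n,k,\Omega)>0$ such that the following hold whenever $\|\varphi\|_{C^2}\le c\,(\min f)^{1/k}$, in particular for $\varphi=0$.*

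1. *$u\in W^{2,p}(\Omega)$ for all $p<\infty$.*
2. *If $\partial\Omega,\varphi\in C^{2,\alpha}$ and $f\in C^\alpha(\overline\Omega)$, then $u\in C^{2,\alpha}(\overline\Omega)$.*

**Corollary 4.** *If $\partial\Omega,\varphi\in C^3$, then* (S) *implies* (N). *Hence, on any bounded $C^3$ domain with $C^3$ boundary values,* (S) *alone gives $u\in W^{2,p}(\Omega)$ for all $p<\infty$, and $u\in C^{2,\alpha}(\overline\Omega)$ if $f\in C^\alpha(\overline\Omega)$.*

Condition (S) always holds on strictly $(k-1)$-convex domains. So Corollary 4 contains the main theorems of [L1] and [L2], and it replaces their curvature assumption by a necessary condition.

The regularity assumptions of Theorem 2 are optimal. For example, if $\varphi=0$, then $Du\ne0$ on $\partial\Omega$, so $u\in C^{2,\alpha}(\overline\Omega)$ forces $\partial\Omega\in C^{2,\alpha}$ and $f\in C^\alpha$. Condition (N) cannot be dropped from Theorem 1, by the $C^{2,1}$ examples in [L1, §4].

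For $k=n$, (N) is the infinitesimal form of Savin's quadratic separation, so the main novelty is the range $2\le k<n$. We do not know whether Theorem 1 extends to $C^{1,1}$ data in that range.

### Method and credit

The equation is never differentiated. The main new tool is a maximum principle for means of $u$ over arbitrarily thin ellipsoids, with constants independent of the eccentricity (§3). It replaces affine invariance and gives compactness for anisotropic blow-ups at the boundary (§4).

Several ideas come from earlier work.

* Controlling the oscillation of $\Delta u$ by the concavity defect of an average is due to Chen, Zhou and Zhu [CZZ].
* Gårding's relative eigenvalues are used to compare Hessians in [L2].
* One-sided second-order bounds for the normal derivative appear in [ITW] and [L1].
* The barrier $u-\underline u$ is standard in the subsolution method [Gu].
* An envelope of mollifications like the one in §5 is used in [L4] to prove $W^{2,1}$ regularity.
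* The barrier in §7 is Lyu's [L1, L2], adapted to domains with no curvature condition.

## 2. The a priori estimate

We write $A:B=\operatorname{tr}(AB)$ and use the following classical facts [Ga, CNS].

**(G1)** $\Gamma_k$ is an open convex cone containing the positive definite matrices, and $\sigma_k=0$ on $\partial\Gamma_k$. On $\Gamma_k$, the function $\sigma_k^{1/k}$ is concave with positive definite derivative. For $k\ge2$ and $H\in\Gamma_k$, we have $|H|\le\operatorname{tr}H$.

**(G2)** For a unit vector $e$, $\sigma_j(H+\tau e\otimes e)=\sigma_j(H)+\tau\sigma_{j-1}(H|_{e^\perp})$. If $H\in\Gamma_k$, then $H|_{e^\perp}\in\Gamma_{k-1}$.

**(G3)** For $H,H'\in\Gamma_k$, $\sigma_k(\tau H+H')=\sigma_k(H)\prod_{i=1}^k(\tau+\lambda_i)$ with all $\lambda_i>0$. The matrices $H'-\lambda_{\min}H$ and $\lambda_{\max}H-H'$ lie in $\overline\Gamma_k$.

### Standing assumptions for §§2–5

Let $u\in C^2(\overline\Omega)$ be an admissible solution satisfying (N) and (1.2). Fix a constant $\Lambda$ and a concave modulus of continuity $\omega(r)\ge r$ with these properties.

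* $\Omega=\{d>0\}\subset B_\Lambda$, where $d\in C^2(\mathbb R^n)$ and $|Dd|\le1$. The function $d$ equals the signed distance within distance $1/\Lambda$ of $\partial\Omega$, and $d\ge\operatorname{dist}(\cdot,\partial\Omega)/\Lambda$ in $\Omega$.
* $\underline u$ is extended to $\mathbb R^n$, and $\|d\|_{C^2}$, $\|\underline u\|_{C^2}$, $\|\log f\|_\infty$ are at most $\Lambda$.
* $\omega$ is a modulus of continuity for $D^2d$, $D^2\underline u$ and $\log f$.

Such a $d$ is obtained by truncating the signed distance, and it is $C^{2,\alpha}$ if $\partial\Omega$ is [GT, §14.6].

We fix an exponent $\gamma$ and treat two cases together:

* **Case I:** $3/2\le\gamma<2$, and $\omega$ is arbitrary.
* **Case II:** $\gamma=2$, and $\omega(r)\le\Lambda r^\alpha$ for $r\le1$.

Constants $c,C$ depend only on $n,k,\Lambda,\theta,\omega,\gamma$, and on $\alpha$ in Case II. Put
$$\beta=2-2/\gamma\in(0,1],\qquad w=u-\underline u,\qquad q=\partial_\nu w,\qquad U_z=\underline u+q(z)\,d\quad(z\in\partial\Omega).$$
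Let $K\ge1$ be the least constant such that
$$|w(x)-q(z)d(x)|\le|x-z|^2+(Kd(x))^\gamma\qquad\text{for all }x\in\overline\Omega,\ z\in\partial\Omega. \tag{2.1}$$
It is finite, since the left side is at most $C_u\,d(x)|x-z|$ with $C_u$ depending on $\|u\|_{C^2}$.

**Theorem 5.** *Under the standing assumptions:*

(a) *$K\le C$ in both cases.*

(b) *$\|u\|_{W^{2,p}(\Omega)}\le C(n,k,\Lambda,\theta,\omega,p)$ for every $p<\infty$.*

(c) *In Case II, if $u\in C^{2,\alpha}(\overline\Omega)$, then $\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C$.*

### The linearized operator

Let $A=(D\log\sigma_k)(D^2u)>0$ and $L=A:D^2$, so that $Lu=k$. For $H'\in\Gamma_k$, apply (G3) with $H=D^2u(x)$. This gives $A(x):H'=\sum\lambda_i$ and $\prod\lambda_i=\sigma_k(H')/f(x)$. Hence
$$A(x):(H'-D^2u(x))=\log\frac{\sigma_k(H')}{f(x)}+\sum_i(\lambda_i-1-\log\lambda_i)\ \ge\ \log\frac{\sigma_k(H')}{f(x)}. \tag{2.2}$$
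Taking $H'=CI$ and $H'=D^2\underline u-\theta I$, we get
$$\operatorname{tr}A\ge c,\qquad Lw\le-\theta\operatorname{tr}A. \tag{2.3}$$
In particular $L(w-cd)\le0$. Also $\Delta w\ge-C$, and $\Omega$ has uniform exterior balls. The maximum principle gives
$$cd\le w\le Cd,\qquad 0<q\le C,\qquad |D^2U_z|\le C. \tag{2.4}$$

Condition (N) enters §§2–5 only through the next inequality. There are constants $N,r_1>0$ such that, in coordinates with $\nu(z)=e_n$,
$$L(u-U_z)\le-\tfrac\theta4\operatorname{tr}A+NA^{nn}\qquad\text{in }\Omega\cap B_{r_1}(z). \tag{2.5}$$
To see this, note that the tangential block of $D^2U_z(z)$ is $B_u(z)$, and that $\sigma_j(B_u-\frac\theta2I)\ge c$ for $0\le j\le k-1$. By (G2), for large $N$ the matrix $H'=D^2U_z(z)-\frac\theta2I+Ne_n\otimes e_n$ lies in $\Gamma_k$ and has $\sigma_k(H')\ge\max f$. Now (2.2) and the continuity of $D^2U_z$ give (2.5).

**Lemma 6.** *$|q(z)-q(z')|\le C\omega(|z-z'|)$ for $z,z'\in\partial\Omega$.*

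*Proof.* Let $\ell=|z-z'|$. Choose a rigid motion $\mathcal Rx=z'+O(x-z)$ with $O\nu(z)=\nu(z')$ and $|O-I|\le C\ell$. By (2.2) and (2.3),
$$L(w\circ\mathcal R-w)\ge-C\omega(\ell)\operatorname{tr}A\qquad\text{in }\mathcal O=\Omega\cap\mathcal R^{-1}\Omega.$$

The function $d\circ\mathcal R-d$ and its gradient vanish at $z$, and its Hessian is bounded by $C\omega(\ell)$ in $B_\Lambda$. At a point $x\in\partial\mathcal O$, either $w(\mathcal Rx)=0$, or $d(x)=0$ and
$$w(\mathcal Rx)\le Cd(\mathcal Rx)\le C\omega(\ell)|x-z|^2.$$
By (2.3) and the maximum principle,
$$w\circ\mathcal R-w\le C\omega(\ell)\big(|x-z|^2+3w/\theta\big)\qquad\text{in }\mathcal O.$$
Differentiating along $\nu(z)$ at $z$ gives $q(z')-q(z)\le C\omega(\ell)$. Now exchange $z$ and $z'$. ∎

## 3. A maximum principle for ellipsoidal means

Fix $z\in\partial\Omega$, coordinates with $\nu(z)=e_n$, and any $\mu\ge1$. Put
$$T=\operatorname{diag}(1,\dots,1,\mu^{-1}),\qquad E(x,r)=x+rT\overline B_1,\qquad S=T^2:D^2u.$$
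We have $T^2:H=\mu^{-2}\operatorname{tr}H+(1-\mu^{-2})\operatorname{tr}(H|_{e_n^\perp})$. So $H\mapsto T^2:H$ is positive on $\Gamma_k$, and in particular $S>0$.

Let $\mathfrak m$ be the rotation-invariant probability measure on $B_1$ under which $|\xi|$ is uniformly distributed on $[0,1]$. For $E(x,r)\subset\overline\Omega$ define
$$Z(x,r)=\int\big(u(x+rT\xi)-u(x)\big)\,d\mathfrak m(\xi),\qquad \Theta(x,r)=\int\Big|\frac{S(x+rT\xi)}{S(x)}-1\Big|\,d\mathfrak m(\xi).$$
Let $\chi(t)=t-\log(1+t)$. It is convex and increasing on $[0,\infty)$, and $\chi(t)\ge t^2/4$ on $[0,1]$. We write $\langle g\rangle_E$ for the Lebesgue average of $g$ over $E$.

**Lemma 7.** *With $L$ acting in the variable $x$,*
$$LZ\ge\chi(\Theta)-\omega(r), \tag{3.1}$$
$$\Big|\frac{6nZ}{r^2S(x)}-1\Big|\le3n\Theta,\qquad\Big|\frac{3n\,\partial_rZ}{rS(x)}-1\Big|\le\frac{3n}2\Theta, \tag{3.2}$$
$$c_nr^2\langle S\rangle_{E(x,r/2)}\le Z\le\frac{r^2}{6n}\sup_{0<\tau\le r}\langle S\rangle_{E(x,\tau)}. \tag{3.3}$$

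*Proof.* Let $x'\in E(x,r)$, and use (2.2) with $H'=D^2u(x')$. By (G3), $\lambda_{\min}\le S(x')/S(x)\le\lambda_{\max}$. Since $\lambda-1-\log\lambda\ge\chi(|\lambda-1|)$ for all $\lambda>0$,
$$A(x):(D^2u(x')-D^2u(x))\ge\chi\big(|S(x')/S(x)-1|\big)-\omega(r).$$
Integration and Jensen's inequality give (3.1).

Let $M(\tau)$ and $\bar S(\tau)$ be the means of $u(x+T\xi)$ and $S(x+T\xi)$ over the sphere $|\xi|=\tau$. The divergence theorem gives
$$M'(\tau)=\frac\tau n\langle S\rangle_{E(x,\tau)}=\int_0^\tau(s/\tau)^{n-1}\bar S(s)\,ds.$$
Hence $|M'(\tau)-\tau S(x)/n|\le r\Theta S(x)$ for $\tau\le r$. Both (3.2) and (3.3) now follow from the identities
$$Z=\int_0^r\Big(1-\frac\tau r\Big)M'(\tau)\,d\tau,\qquad r\,\partial_rZ=\int_0^r\frac\tau r\,M'(\tau)\,d\tau.\qquad∎$$

**Proposition 8.** *If $E(x,r)\subset\overline\Omega$, then $Z(x,r)\le Cr^\gamma\Psi(x)$, where*
$$\Psi=(K/\mu)^\gamma+(\mu w)^{2-\gamma}+K^\gamma\big(|x-z|^2+2w/\theta\big)^{\gamma/2}.$$
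*The constant $C$ is independent of $\mu$ and $K$.*

*Proof.* By (2.3), both $w$ and $|x-z|^2+2w/\theta$ are positive supersolutions of $L$ in $\Omega$. Concave nondecreasing functions preserve supersolutions, so $L\Psi\le0$.

Since $B_{r/\mu}(x)\subset\Omega$, (2.4) gives $r\le C\mu w(x)$. Therefore
$$r^2\le Cr^\gamma\Psi(x). \tag{3.4}$$
Fix $r_0\in(0,1]$ with $\omega(r_0)<1/4$. In Case I require also $18n\sqrt{\omega(r_0)}<2-\gamma$. As $u$ is bounded, (3.4) proves the claim for $r\ge r_0$.

*Ellipsoids touching the boundary.* Suppose $E=E(x,r)$ contains a point $z'\in\partial\Omega$. Then
$$Z\le Cr^2+2\sup_E|u-U_{z'}|.$$
Since $|TDd(x)|\le\mu^{-1}+C|x-z|$ and $d(z')=0$,
$$\sup_Ed\le C(r/\mu+r|x-z|)+Cr^2.$$
If $r^2\ge r/\mu+r|x-z|$, we use the bound $|u-U_{z'}|\le Cd$ from (2.4). Otherwise we use (2.1). In either case,
$$Z\le C\big[r^2+(Kr/\mu)^\gamma+(Kr|x-z|)^\gamma\big]\le Cr^\gamma\Psi(x).$$

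*All other ellipsoids.* In Case I let $\psi(r)=r^\gamma$. In Case II take $0<\varepsilon<1$ and let
$$\psi(r)=r^{2-\varepsilon}\exp\Big(-18n\int_0^r\sqrt{\omega(s)}\,\frac{ds}s\Big).$$
In both cases, for $0<r\le r_0$,
$$\psi\ge cr^\gamma,\qquad r\psi'/\psi<2-18n\sqrt{\omega(r)}, \tag{3.5}$$
and $r^2/\psi\to0$ as $r\to0$.

Consider $Z/(\psi\Psi)$ on the set $\{0<r\le r_0,\ E(x,r)\subset\overline\Omega\}$. Since $u\in C^2(\overline\Omega)$, it tends to zero uniformly as $r\to0$. So it attains a positive maximum.

Suppose the maximum is attained with $r<r_0$ and $E(x,r)\subset\Omega$. At that point $LZ\le0$ and $r\partial_rZ/Z=r\psi'/\psi$. By (3.1), $\Theta\le2\sqrt{\omega(r)}$. Then (3.2) gives
$$\frac{r\,\partial_rZ}Z\ge2\,\frac{1-3n\Theta/2}{1+3n\Theta}\ge2-9n\Theta\ge2-18n\sqrt{\omega(r)},$$
which contradicts (3.5).

Thus, at the maximum, either $r=r_0$ or the ellipsoid touches $\partial\Omega$. The maximum is therefore at most $C$. In Case II, let $\varepsilon\to0$. ∎

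## 4. The boundary estimate

In this section we prove Theorem 5(a).

### 4.1 Anisotropic rescaling

Fix $z\in\partial\Omega$, with $\nu(z)=e_n$, and a tangential scale $0<h\le1$. Define the normal scale $t$ by $(Kt)^\gamma=h^2$. Put
$$\mu=h/t\ge K,\qquad\kappa=h^2/t=\mu h=Kh^\beta.$$
Write $x=z+hTy=z+(hy',ty_n)$, and set
$$v(y)=\frac{(u-U_z)(x)}{h^2},\qquad\delta(y)=\frac{d(x)}t,\qquad\tilde\Omega=\{\delta>0\}.$$
Then
$$\delta(0)=0,\qquad D\delta(0)=e_n,\qquad|D^2\delta|\le C\kappa,\qquad\tfrac12\le\partial_n\delta\le1\ \text{ in }B_{c/h}. \tag{4.1}$$

For $\zeta\in\partial\tilde\Omega$ corresponding to $z'\in\partial\Omega$, let $\tilde q(\zeta)=(q(z')-q(z))/\kappa$. Inequality (2.1) gives
$$|v(y)-\tilde q(\zeta)\delta(y)|\le|y-\zeta|^2+\delta(y)^\gamma\qquad\text{in }\tilde\Omega. \tag{4.2}$$

Let $\tilde L=(T^{-1}AT^{-1}):D_y^2$. By (2.5), in $\tilde\Omega\cap B_{r_1/h}$,
$$\begin{gathered}\tilde Lv\le-\tfrac\theta4\operatorname{tr}A+NA^{nn},\qquad|\tilde L\delta|\le C\kappa\operatorname{tr}A,\\ \tilde L|y'|^2\le2\operatorname{tr}A,\qquad\tilde L(y_n^2)=2\mu^2A^{nn}.\end{gathered} \tag{4.3}$$

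**Lemma 9.** *For each $R\ge1$ there are $h_R,C_R>0$, independent of $K$, such that $\kappa\le R$ and $h\le h_R$ imply $\|v\|_{C^{1,1/2}(\tilde\Omega\cap B_R)}\le C_R$.*

*Proof.* Choose $h_R$ so that (4.1) holds in $B_{10R}$.

*Boundary points.* Let $\zeta\in\partial\tilde\Omega\cap B_{2R}$. Apply (4.2) at $y=\zeta+e_n$, once with base point $\zeta$ and once with base point $0$. This gives $|\tilde q(\zeta)|\le C_R$. Hence the affine function $l_\zeta(y)=\tilde q(\zeta)D\delta(\zeta)\cdot(y-\zeta)$ satisfies
$$|v-l_\zeta|\le C_R|y-\zeta|^{3/2}\qquad\text{in }\tilde\Omega\cap B_{10R}. \tag{4.4}$$
Let $\zeta,\zeta'$ be two such points at distance $s$. The ball $B_{c_Rs}(\zeta+se_n)$ lies in $\tilde\Omega\cap B_{10R}$. Comparing the two expansions (4.4) on this ball gives
$$|Dl_\zeta-Dl_{\zeta'}|\le C_R|\zeta-\zeta'|^{1/2}. \tag{4.5}$$

*A Morrey bound.* For $y\in\tilde\Omega\cap B_{2R}$ we have $w\le C_Rt$. Thus $\mu w\le C_Rh$, and
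$$K^2(|x-z|^2+2w/\theta)\le C_R(K/\mu)^2(\kappa^2+\kappa).$$
Since $(K/\mu)^\gamma=h^{2-\gamma}$, it follows that $\Psi\le C_Rh^{2-\gamma}$. Also $|\Delta_yv|\le S+C$. Proposition 8 and (3.3), with $r=2sh$, give
$$\langle|\Delta v|\rangle_{B_s(y)}\le C_Rs^{\gamma-2}\le C_Rs^{-1/2}\qquad\text{whenever }B_{2s}(y)\subset\tilde\Omega\cap B_{2R}. \tag{4.6}$$

*Interior points.* Let $y\in\tilde\Omega\cap B_R$, and let $\zeta$ be a nearest boundary point, at distance $\varrho$. On $B_{\varrho/2}(y)$, write $v-l_\zeta$ as the Newtonian potential of $\mathbf 1_{B_{\varrho/2}(y)}\Delta v$ plus a harmonic function. Morrey's potential estimate, with (4.6) and (4.4), gives
$$|Dv(y)-Dl_\zeta|\le C_R\varrho^{1/2},\qquad[Dv]_{C^{1/2}(B_{\varrho/4}(y))}\le C_R.$$

Finally take two points $y_1,y_2$, with boundary distances $\varrho_1\ge\varrho_2$. If $|y_1-y_2|<\varrho_1/4$, use the second bound. Otherwise use the first bound at both points, together with (4.5). ∎

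### 4.2 The normal derivative is almost concave

Put $\eta(a)=\big(\omega(\sqrt a)+a^{1/6}\big)^{1/3}$.

**Lemma 10.** *Given $C_0$, there are $a_0,C>0$, independent of $K$, with the following property. Suppose $z,z_\pm\in\partial\Omega$ satisfy*
$$|z_\pm-z|\le2\ell,\qquad|z_++z_--2z|\le C_0\ell^2,\qquad a:=K\ell^\beta\le a_0.$$
*Then $q(z_+)+q(z_-)-2q(z)\le Ca\,\eta(a)$.*

*Proof.* Let $s=\eta(a)^2$. Then $s$ is small and $s\ge\sqrt a$. Rescale at $z$ with $h=\ell/s$, so that
$$h\le\kappa\le a/s\le\sqrt a.$$
For small $a_0$, Lemma 9 applies with $R=3$. In particular $|v|\le C\delta$ in $\tilde\Omega\cap B_2$. Also $|\delta-y_n|\le C\kappa$ in $B_3$. The images $\zeta_\pm$ of $z_\pm$ satisfy
$$|\zeta_\pm|\le3s,\qquad|\zeta_\pm\cdot e_n|\le C\kappa,\qquad|\zeta_++\zeta_-|\le C\kappa.$$

Let $\mathcal U=B_1\cap\{y_n>C_1\kappa\}$. Choose $C_1$ so large that, for $y\in\overline{\mathcal U}$, the segments $[y,y+\zeta_\pm]$ lie in $\tilde\Omega$ and $\delta(y)\le2y_n$. Set
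$$Y(y)=v(y+\zeta_+)+v(y+\zeta_-)-2v(y).$$
By Lemma 9, $Y\le C(s^{3/2}+\kappa)$ in $\overline{\mathcal U}$. On the flat part of $\partial\mathcal U$ we have $Y\le C\kappa$. By (2.2), (2.3) and the continuity of $D^2U_z$,
$$\tilde LY\ge-C\omega(h)\operatorname{tr}A\qquad\text{in }\mathcal U.$$

As a barrier we use
$$b=v+\tfrac\theta{16}|y'|^2+C_2y_n-Ny_n^2.$$
For large $C_2$ we have $b\ge c|y|^2$ in $\mathcal U$. By (4.3), $\tilde Lb\le-\frac\theta8\operatorname{tr}A$. The maximum principle gives
$$Y\le C\kappa+C\big(s^{3/2}+\omega(h)\big)b\qquad\text{in }\mathcal U.$$

Evaluate this at $\tau e_n$, where $\tau=\kappa^{2/3}>C_1\kappa$. There $b\le C\tau$. By (4.2),
$$Y(\tau e_n)=\tau\big(\tilde q(\zeta_+)+\tilde q(\zeta_-)\big)+O(\kappa+\tau^{3/2}).$$
Hence
$$\tilde q(\zeta_+)+\tilde q(\zeta_-)\le C\big(s^{3/2}+\omega(h)+\kappa^{1/3}\big)\le Cs^{3/2}.$$
Multiplying by $\kappa\le a/s$ proves the lemma. ∎

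### 4.3 Proof of Theorem 5(a)

Suppose there is a sequence of domains and solutions that satisfy the standing assumptions with the same constants and have $K\to\infty$. We omit the index of the sequence. We shall show that (2.1) then improves itself.

**Step 1: $[q]_{C^{0,\beta}(\partial\Omega)}=o(K)$.**

Fix $0<a\le a_0$. For pairs with $K|z-z'|^\beta\ge a$, Lemma 6 gives
$$\frac{|q(z)-q(z')|}{K|z-z'|^\beta}\le\sup_{0<r\le2\Lambda}\frac{C\omega(r)}{\max\{a,Kr^\beta\}}=o(1).$$

Now let $0<K|z-z'|^\beta<a$. Near $z$, write $\partial\Omega$ as a graph over its tangent plane, and lift the ray through the projection of $z'$. This gives a curve $X(\tau)$ in $\partial\Omega$, defined on a fixed interval, with
$$X(0)=z,\qquad X(\ell)=z',\qquad\ell\le|z-z'|,\qquad|X'|\le2,\qquad|X''|\le C_0.$$
Put $\ell_i=2^i\ell$, and let $J$ be the first index with $K\ell_J^\beta\ge a$. Then $\ell_J\le2(a/K)^{1/\beta}\to0$. Define
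$$D_i=\frac{q(z)-q(X(\ell_i))}{K\ell_i^\beta}.$$
By Lemma 6, $|D_J|\le C\omega(\ell_J)/a=o(1)$. For $i<J$, apply Lemma 10 with center $X(\ell_i)$ and endpoints $X(0)$, $X(\ell_{i+1})$. It gives
$$D_i\le2^{\beta-1}D_{i+1}+C\eta(K\ell_i^\beta).$$
Therefore
$$D_0\le o(1)+C\sum_{i<J}2^{(\beta-1)i}\eta(K\ell_i^\beta).$$

In Case I we have $\beta<1$, so the sum is at most $C\eta(a)$. In Case II it is at most $\sum_{j\ge0}\eta(2^{-j}a)\le Ca^{\alpha/18}$. These bounds are uniform in $z,z'$, and they also hold with $z$ and $z'$ exchanged. Letting $K\to\infty$ and then $a\to0$ proves Step 1.

**Step 2: if $\pi(x)$ is a boundary point nearest to $x$, then**
$$\sup_{x\in\Omega}\frac{|w(x)-q(\pi(x))d(x)|}{(Kd(x))^\gamma}\to0.$$

Otherwise, along a subsequence, the quotient is at least some $\varepsilon_0>0$ at points $x$. In this step, constants may depend on $\varepsilon_0$.

Put $z=\pi(x)$, $t=d(x)$ and $h^2=(Kt)^\gamma$. By (2.4), $\varepsilon_0(Kt)^\gamma\le Ct$. It follows that $t\to0$, $h\to0$ and $\kappa\le C$. Also $\mu\ge K\to\infty$. In the rescaling at $z$, the point $x$ becomes $e_n$, and $|v(e_n)|\ge\varepsilon_0$.

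By (4.1), the boundary over $\{|y'|\le1\}$ is a graph $y_n=g(y')$, with $\|g\|_{C^2}\le C$ and $|g|\le C|y'|^2$. Let
$$\mathcal C=\{|y'|<1,\ 0<y_n-g(y')<1\}.$$
By Lemma 9, after passing to a subsequence, the graphs converge and the functions $v(y',g(y')+s)$ converge in $C^1(\{|y'|\le1\}\times[0,1])$. Call the limit $V(y',s)$.

Clearly $V(y',0)=0$. On $\partial\tilde\Omega$ we have $\partial_nv=\tilde q\,\partial_n\delta$, and Step 1 gives $|\tilde q(\zeta)|\le o(1)|\zeta|^\beta$. Thus $\partial_sV(y',0)=0$.

The inequality $\Delta u>0$ gives $\Delta_{y'}v+\mu^2\partial_n^2v\ge-C$. Divide by $\mu^2$ and pass to the limit in distributions, in the variables $y$. This shows that $V$ is convex in $s$. Consequently
$$V\ge0,\qquad V(0,1)\ge\varepsilon_0.$$
So $V+\frac\theta{16}|y'|^2$ has a positive minimum on the union of the faces $\{s=1\}$ and $\{|y'|=1\}$.

For a small fixed $m>0$, consider
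$$b=v+\tfrac\theta{16}|y'|^2-m\delta-N\mu^{-2}y_n^2.$$
Far along the sequence, $b\ge0$ on the top and the side of $\mathcal C$. On the bottom, $b\ge(\frac\theta{16}-C\mu^{-2})|y'|^2\ge0$. By (4.3),
$$\tilde Lb\le\big(-\tfrac\theta8+Cm\kappa\big)\operatorname{tr}A\le0.$$
Hence $b\ge0$ in $\mathcal C$. But $b(0)=0$ and $\partial_nb(0)=-m<0$. This contradiction proves Step 2.

**Conclusion.** We have $|\pi(x)-z|\le2|x-z|$ and $\beta/2+1/\gamma=1$. Steps 1 and 2 and Young's inequality give, uniformly in $x$ and $z$,
$$|w(x)-q(z)d(x)|\le o(1)\big[(Kd)^\gamma+|x-z|^\beta Kd\big]\le o(1)\big[|x-z|^2+(Kd)^\gamma\big].$$
So (2.1) eventually holds with $K/2$ in place of $K$. This contradicts the minimality of $K$. ∎

## 5. Proof of Theorem 5(b) and (c)

In this section $\mu=1$, so $S=\Delta u\ge|D^2u|$.

### Proof of (b)

We may assume $p\ge2k$. Take $\gamma=2-1/(2p+4)$, and let $\varrho=\operatorname{dist}(\cdot,\partial\Omega)$. Part (a), applied at a nearest boundary point, gives
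$$0\le Z(x,r)\le C_1\varrho(x)^\gamma\qquad(0\le r\le\varrho(x)).$$
For $P\ge4C_1$, define $t\le1$ by $C_1t^{\gamma-2}=P/4$, and set
$$W(x)=\max_{0\le r\le\varrho(x)}\big(Z(x,r)-Pr^2\big)\ge0.$$
If $\varrho(x)>t$, then $Z-Pr^2<0$ for $r\ge\varrho(x)/2$. So, locally in $\{\varrho>t\}$, the maximum can be taken over a fixed interval of radii. Thus $W$ is locally semiconvex there.

Let $\mathcal MS$ be the Hardy–Littlewood maximal function of $S\mathbf 1_\Omega$. We claim that
$$LW\ge\chi\big(\tfrac1{3n}\big)\mathbf 1_{\{S>12nP\}}-\omega(CP^{-1/2})\,\mathbf 1_{\{\mathcal MS>6nP\}}\qquad\text{a.e. in }\{\varrho>t\}. \tag{5.1}$$
Let $x$ be a point where $W$ is twice differentiable.

* Suppose $W(x)=0$. Then $D^2W(x)\ge0$. Letting $r\to0$ in $Z\le Pr^2$ gives $S(x)\le6nP$. So (5.1) holds.
* Suppose $W(x)>0$, and let $r$ be a maximizing radius. Then $Z>Pr^2$, so $r\le CP^{-1/2}$, and $\mathcal MS(x)>6nP$ by (3.3). The function $Z(\cdot,r)-Pr^2$ touches $W$ from below at $x$, so $LW\ge\chi(\Theta)-\omega(r)$ by (3.1). Finally $\partial_rZ=2Pr$, so $S(x)>12nP$ forces $\Theta\ge1/(3n)$ by (3.2). So (5.1) holds again.

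Take a $C^2$ cutoff $0\le\xi\le1$ with $\xi=0$ on $\{d\le2t\}$, $\xi=1$ on $\{d\ge3t\}$, and $|D^2\xi|\le Ct^{-2}$.

The matrix $fA=(D\sigma_k)(D^2u)$ is continuous, positive, and bounded by $CS^{k-1}$. It is divergence free when $u$ is smooth. By mollifying $u$ in this matrix, we may integrate by parts twice against the measure $D^2W$. The singular part of this measure is nonnegative. Hence
$$\int\xi f\,LW\,dx\le\int W\,fA:D^2\xi\,dx\le Ct^{\gamma-2}\int_{\{0<d<3t\}}S^{k-1}\le CP\,t^{1/2}\|S\|_{L^p}^{k-1}.$$
The last step uses Cauchy–Schwarz and $|\{0<d<3t\}|\le Ct$.

Since $t^{1/2}=CP^{-p-2}$, this bound and (5.1) give
$$|\{S>12nP\}|\le C\omega(CP^{-1/2})\,|\{\mathcal MS>6nP\}|+CP^{-p-1}\big(1+\|S\|_{L^p}^{k-1}\big).$$
Multiply by $P^{p-1}$ and integrate over $P\ge P_0$. The maximal theorem yields
$$\|S\|_{L^p}^p\le CP_0^p+C\omega(CP_0^{-1/2})\|S\|_{L^p}^p+C\big(1+\|S\|_{L^p}^{k-1}\big).$$
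Choose $P_0$ large and absorb the middle term. Since $p>k-1$, we obtain $\|S\|_{L^p}\le C$. Together with (2.4), this proves (b). ∎

### Proof of (c)

By part (a) and Proposition 8 with $\gamma=2$, we have $Z\le Cr^2$. Letting $r\to0$ gives $|D^2u|\le\Delta u\le C$. So $D^2u$ lies in a fixed compact convex set $\mathcal K\subset\Gamma_k$.

The rest is standard, and we follow [L1, §3.4]. Let $G=\sigma_k^{1/k}$. The operator $F(B)=\min_{H\in\mathcal K}DG(H):B$ is concave and uniformly elliptic, and it equals $G$ on $\mathcal K$.

For such an operator, the global Evans–Krylov–Safonov estimate [SS, Theorem 1.4] holds for all sufficiently small $\alpha_0>0$. It bounds $\|u\|_{C^{2,\alpha_0}(\overline\Omega)}$ in terms of $\|u\|_\infty$, the $C^{2,\alpha_0}$ norms of the boundary and boundary values, and the $C^{\alpha_0}$ norm of the right-hand side. Hence $\|u\|_{C^{2,\alpha_0}}\le C$ for some $\alpha_0\le\alpha$.

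For $x_0\in\overline\Omega$, put $H_0=D^2u(x_0)$ and $R(H)=DG(H_0):H-G(H)$. Then
$$DG(H_0):D^2u=f^{1/k}+R(D^2u),\qquad[R(D^2u)]_{C^\alpha(\Omega\cap B_r(x_0))}\le Cr^{\alpha_0}[D^2u]_{C^\alpha(\Omega)}.$$
The scaled interior and boundary Schauder estimates [GT, Ch. 6] give
$$[D^2u]_{C^\alpha}\le C_r+Cr^{\alpha_0}[D^2u]_{C^\alpha}.$$
Choose $r$ small and absorb the last term. ∎

## 6. Proofs of Theorems 1 and 2

### The continuity path

Suppose $\partial\Omega,\underline u\in C^{2,\alpha}$, $f\in C^\alpha$, and (S) holds. Put
$$f_s=\sigma_k(D^2\underline u)^{1-s}f^s\ge f\qquad(0\le s\le1).$$
By the implicit function theorem and uniqueness, there is a maximal interval $[0,s^*)$, with $0<s^*\le1$, on which (1.1) with density $f_s$ has admissible solutions $u_s\in C^{2,\alpha}(\overline\Omega)$. They depend continuously on $s$, and $u_0=\underline u$.

$(\ast)$ *If all $u_s$, $s<s^*$, satisfy* (N) *with one constant, then $s^*=1$ and the path extends to $s=1$.*

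Indeed, for $s\ge s^*/2$, (1.2) holds for $f_s$ with a uniform constant. Theorem 5(c) then gives a solution at $s^*$. The implicit function theorem excludes $s^*<1$.

### Proof of Theorem 2

Assume (S) and (N). We first make the subsolution $C^{2,\alpha}$. Approximate $\underline u$ in $C^2$ by a smooth function. The resulting boundary error is of class $C^{2,\alpha}$ and small in $C^2$. Its extension through boundary charts has the same two properties. Subtracting this extension gives a strict subsolution in $C^{2,\alpha}(\overline\Omega)$.

By comparison, $\underline u\le u_s\le u$. So $B_{u_s}(z)$ is a convex combination of $B_{\underline u}(z)$ and $B_u(z)$. Since $\Gamma_{k-1}$ is convex, the $u_s$ satisfy (N) uniformly. By $(\ast)$ and uniqueness, $u=u_1\in C^{2,\alpha}(\overline\Omega)$. Theorem 5(c) gives the estimate.

Conversely, let $u\in C^{2,\alpha}(\overline\Omega)$ be an admissible solution. As $f>0$, we have $D^2u\in\Gamma_k$ on all of $\overline\Omega$. Then (G2) and compactness give (N). Let $\psi\in C^{2,\alpha}(\overline\Omega)$ solve $L\psi=1$ with zero boundary values. For small $\varepsilon>0$, the function $u+\varepsilon\psi$ satisfies (S). ∎

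### Proof of Theorem 1

Write $\mathrm N(\theta)$ for condition (N) with constant $\theta$. After decreasing $\theta$, both $u$ and $\underline u$ satisfy $\mathrm N(3\theta)$. Put $q=\partial_\nu(u-\underline u)$. By convexity,
$$B_{\underline u}(z)-\lambda\,\mathrm{II}(z)-3\theta I\in\Gamma_{k-1}\qquad\text{for }0\le\lambda\le q(z). \tag{6.1}$$

By extension and mollification, choose smooth data with $\partial\Omega_j\to\partial\Omega$ in $C^2$, $\underline u_j\to\underline u$ in $C^2$, and $f_j\to f$ uniformly. The truncated signed distances $d_j$ converge in $C^2$. So these data have common $\Lambda$ and $\omega$, and $\underline u_j$ is a uniformly strict subsolution for large $j$.

Let $u_{j,s}$ be the continuity path on $\Omega_j$ with boundary values $\underline u_j$.

**Claim.** *For large $j$, if $u_{j,s}$ satisfies $\mathrm N(\theta)$, then it satisfies $\mathrm N(2\theta)$.*

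Suppose not. Then, along a subsequence, $u_j=u_{j,s_j}$ satisfies $\mathrm N(\theta)$ but violates $\mathrm N(2\theta)$ at some $z_j\in\partial\Omega_j$. Let $w_j=u_j-\underline u_j$, so that $0\le w_j\le Cd_j$. We may assume that $s_j\to s$, $z_j\to z$ and $\partial_\nu w_j(z_j)\to\lambda\ge0$. Then
$$B_{\underline u}(z)-\lambda\,\mathrm{II}(z)-2\theta I\notin\Gamma_{k-1}.$$
This contradicts (6.1) once we show $\lambda\le q(z)$.

*The case $s=0$.* Concavity gives $(D\log\sigma_k)(D^2\underline u_j):D^2w_j\ge-Cs_j$. This linear operator is uniformly elliptic, uniformly in $j$. The exterior-ball barrier gives $w_j\le Cs_jd_j$. So $\lambda=0\le q(z)$.

*The case $s>0$.* Now the $u_j$ satisfy the standing assumptions with uniform constants. By Theorem 5(b), a subsequence converges locally uniformly to the solution $u_*$ with density $f_s\ge f$ and boundary values $\varphi$. By comparison, $u_*\le u$. Apply Theorem 5(a) with $\gamma=3/2$ at the points $z_j$, and pass to the limit:
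$$|u_*-\underline u-\lambda d|\le|x-z|^2+Cd^{3/2}.$$
Hence $\lambda=\partial_\nu(u_*-\underline u)(z)\le q(z)$. This proves the claim.

For large $j$, the function $u_{j,0}=\underline u_j$ satisfies $\mathrm N(\theta)$. By the claim and continuity in $s$, so does the whole path. By $(\ast)$, the solution $u_{j,1}$ exists. It satisfies $\mathrm N(\theta)$, being a $C^2$ limit of solutions satisfying $\mathrm N(2\theta)$.

Theorem 5(b) bounds $u_{j,1}$ in $W^{2,p}(\Omega_j)$ uniformly in $j$. By stability and uniqueness, $u_{j,1}\to u$ locally uniformly. Weak lower semicontinuity gives the theorem. ∎

## 7. Proofs of the corollaries

### Proof of Corollary 3

A strictly $(k-1)$-convex $C^2$ domain has a function $\rho\in C^2(\overline\Omega)$ that vanishes on $\partial\Omega$ and has $D^2\rho\in\Gamma_k$ on $\overline\Omega$. To construct it, take $-d+Jd^2$ near the boundary, with $J$ large. Then glue this to a small convex quadratic by a regularized maximum, as in [CNS] or [L2, Lemma 2.1].

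Let $\Phi$ extend $\varphi$, with $\|\Phi\|_{C^2}\le C\|\varphi\|_{C^2}$. For large $M$, the function $\Phi+M\rho$ satisfies (S). This needs no smallness of $\varphi$.

Next let $\varepsilon=c_1(\min f)^{1/k}$ and $\overline u=\Phi+\varepsilon\rho$. Suppose $\|\Phi\|_{C^2}\le c_2\varepsilon$, where $c_1,c_2$ are small constants depending on $\rho$. Then $\overline u$ is admissible on $\overline\Omega$ and $\sigma_k(D^2\overline u)\le f$.

Thus $\underline u\le u\le\overline u$, and $B_u$ is pointwise a convex combination of $B_{\underline u}$ and $B_{\overline u}$. This gives (N), so Theorems 1 and 2 apply. ∎

### Proof of Corollary 4

Let $\theta$ be as in (1.2), and let $Q$ be a constant with $0\le q=\partial_\nu(u-\underline u)\le Q$. Fix $z\in\partial\Omega$, and put $B(\lambda)=B_{\underline u}(z)-\lambda\,\mathrm{II}(z)$. We shall find $\varepsilon\in(0,1]$, independent of $z$, such that
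$$B(\lambda_0)\in\partial\Gamma_{k-1},\quad0<\lambda_0\le Q+1\quad\Longrightarrow\quad q(z)\le\lambda_0-\varepsilon. \tag{7.1}$$

This suffices. Whether or not such a $\lambda_0$ exists, it gives $B(q(z)+\varepsilon)\in\overline\Gamma_{k-1}$. Since $B(0)-\theta I\in\Gamma_{k-1}$, convexity then gives
$$B_u(z)-\frac{\varepsilon\theta}{Q+1}I\in\Gamma_{k-1}.$$

**Normalization.** Take $z=0$, and write $\Omega$ locally as $\{x_n>g(x')\}$ with $Dg(0)=0$. Put $s=|x'|$. After subtracting an affine function of $x'$ from $u$, the graph $g$ and the boundary values $\phi(x')$ have expansions
$$g=g_2+g_3+o(s^3),\qquad\phi=\phi_2+\phi_3+o(s^3).$$
Here subscripts denote homogeneous Taylor terms, and the errors are uniform in $z$. Put $p_0=\partial_n\underline u(0)+\lambda_0$ and $\phi_i^*=\phi_i-p_0g_i$. Then $D^2\phi_2^*=B(\lambda_0)$.

Choose a supporting matrix $P$ for $\Gamma_{k-1}$ at $B(\lambda_0)$. Thus
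$$P\ge0,\qquad\operatorname{tr}P=1,\qquad P:B(\lambda_0)=0,\qquad P:B>0\ \text{ for }B\in\Gamma_{k-1}.$$
The subsolution now supplies the positivity that in [L1, L2] comes from the curvature assumption:
$$b:=P:\mathrm{II}=\frac{P:B(0)}{\lambda_0}\ge\frac\theta{Q+1}.$$

Put $d_0=x_n-g_2+bs^2/4$. Near $0$ in $\overline\Omega$,
$$d_0\ge x_n-g+bs^2/8\ge c|x|^2.$$

Write $Dd_0=(\xi,1)$, where $\xi=O(s)$. The columns of
$$F=\begin{pmatrix}I\\-\xi^{T}\end{pmatrix}(I+\xi\xi^T)^{-1/2}$$
form an orthonormal basis of $(Dd_0)^\perp$. Define $\mathcal T\psi=P:(F^TD^2\psi\,F)$. Since $F^TDd_0=0$, for every $l\in\mathbb R^{n-1}$ we have
$$\mathcal Td_0=-\tfrac b2+O(s^2),\qquad\mathcal T(d_0^2/2)=d_0\,\mathcal Td_0,\qquad\mathcal T\big((l\cdot x')d_0\big)=(l\cdot x')\,\mathcal Td_0.$$

**The barrier.** The function $P:D^2\phi_3^*$ is linear in $x'$. Define $l$ by $b\,((I+P)l)\cdot x'=P:D^2\phi_3^*$, and set
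$$V_0=p_0x_n+\phi_2^*+\phi_3^*+(l\cdot x')(x_n-g_2).$$
Using $x_n-g_2=d_0-bs^2/4$, we compute
$$\mathcal TV_0=P:D^2\phi_3^*-b\,l\cdot x'-b\,Pl\cdot x'+O(s^2)=O(s^2).$$
Also $V_0-\phi=o(s^3)$ on $\partial\Omega$.

Choose $C_0$ with $C_0s^2-g\ge s^2$. For large $m$ and $0<\varepsilon\le1$, let
$$V=V_0+\tfrac m2d_0^2+\varepsilon(C_0s^2-x_n).$$
Then $\mathcal TV\le C\varepsilon-cm\,d_0$ in a fixed neighborhood of $0$ in $\Omega$.

Consider a point of this neighborhood where $D^2V\in\Gamma_k$. By (G2), $B'=F^TD^2V\,F\in\Gamma_{k-1}$. Hence
$$0<P:B'\le C\varepsilon,\qquad m\,d_0\le C\varepsilon.$$
So $D^2V=m\,Dd_0\otimes Dd_0+O(1)$, and $|B'|\le C$.

The ray $B'-\tau I$ reaches $\partial\Gamma_{k-1}$ at some $\tau\le P:B'$. Therefore $\sigma_{k-1}(B')\le C\varepsilon$. With $e=Dd_0/|Dd_0|$, the ray $D^2V-\tau e\otimes e$ reaches $\partial\Gamma_k$ at some $\tau\le\Delta V\le Cm$. By (G2),
$$\sigma_k(D^2V)=\tau\,\sigma_{k-1}(B')\le Cm\varepsilon. \tag{7.2}$$

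**Choice of constants.** Fix $\delta_0\in(0,1]$ so that $C\delta_0<\min f$, with $C$ as in (7.2). Set $\varepsilon=\delta_0/m$. On $\partial\Omega\cap B_h$,
$$V-\phi\ge cms^4+\varepsilon s^2-o(s^3)\ge\big(2\sqrt{c\delta_0}-o(1)\big)s^3\ge0,$$
provided $h$ is small. This choice of $h$ does not depend on $m$. Finally take $m$ so large that $V\ge cmh^4-C\ge u$ on $\Omega\cap\partial B_h$.

By (7.2), no vertical translate of $V$ can touch $u$ from above at a point of $\Omega\cap B_h$. Hence $u\le V$ there, with equality at $0$. It follows that $\partial_\nu u(0)\le p_0-\varepsilon$, which is (7.1). Thus (N) holds, and Theorems 1 and 2 apply. ∎

## References

[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III*, Acta Math. 155 (1985), 261–301.

[CZZ] R. Chen, X. Zhou, R. Zhu, *Interior $C^{2,\alpha}$ regularity for the quadratic Hessian equation*, arXiv:2608.29484.

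[Ga] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Gu] B. Guan, *The Dirichlet problem for a class of fully nonlinear elliptic equations*, Comm. PDE 19 (1994), 399–416.

[ITW] N. Ivochkina, N. Trudinger, X.-J. Wang, *The Dirichlet problem for degenerate Hessian equations*, Comm. PDE 29 (2004), 219–235.

[L1] Y. Lyu, *Global $W^{2,p}$ and $C^{2,\alpha}$ regularity for the sigma-2 equation*, arXiv:2609.11909.

[L2] Y. Lyu, *Global $W^{2,p}$ and $C^{2,\alpha}$ regularity for the $k$-Hessian equation*, arXiv:2611.24819.

[L3] Y. Lyu, *$C^{1,\alpha}$ and $W^{2,1+\varepsilon}$ regularity for the 2-Hessian equation*, arXiv:2610.35839.

[L4] Y. Lyu, *Interior $W^{2,p}$ regularity for the $k$-Hessian equation*, arXiv:2611.25242.

[S1] O. Savin, *Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge–Ampère equation*, J. Amer. Math. Soc. 26 (2013), 63–99.

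[S2] O. Savin, *Global $W^{2,p}$ estimates for the Monge–Ampère equation*, Proc. Amer. Math. Soc. 141 (2013), 3573–3578.

[SS] L. Silvestre, B. Sirakov, *Boundary regularity for viscosity solutions of fully nonlinear elliptic equations*, Comm. PDE 39 (2014), 1694–1717.

[TW1] N. Trudinger, X.-J. Wang, *Hessian measures I*, Topol. Methods Nonlinear Anal. 10 (1997), 225–239.

[TW2] N. Trudinger, X.-J. Wang, *Hessian measures II*, Ann. of Math. 150 (1999), 579–604.

[TW3] N. Trudinger, X.-J. Wang, *Boundary regularity for the Monge–Ampère and affine maximal surface equations*, Ann. of Math. 167 (2008), 993–1028.
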